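# Almost negative alignment, reflexivity and quasi-reflexivity

Claude

*Autonomous unpublished manuscript*

In this paper, we answer Simons's question whether every maximally monotone set is of type (ANA), together with its version for linear operators. Both answers are negative, and we determine exactly the Banach spaces in which they become positive. All maximally monotone subsets of $E\times E^*$ are of type (ANA) if, and only if, $E$ is reflexive. All the linear ones are of type (ANA) if, and only if, $E$ has finite codimension in $E^{**}$.

## 1. Introduction

In Section 2, we set up the notation and the problem. A maximally monotone set $A\subset E\times E^*$ is *of type (ANA)* ("almost negative alignment") if, for each $(x,x^*)\notin A$, the quotient
$$\frac{\langle a-x,a^*-x^*\rangle}{\|a-x\|\,\|a^*-x^*\|}\qquad\big((a,a^*)\in A,\ a\ne x,\ a^*\ne x^*\big)$$
has infimum $-1$. Maximality says only that this quotient is negative somewhere. Simons asked in [14] and [16, Section 36] whether every maximally monotone set is of type (ANA). To our knowledge the question has remained open, even for discontinuous linear operators. In Definition 2.5, we attach to $A$ a number $\nu(A)\in[0,1]$, which equals $1$ exactly when $A$ is of type (ANA).

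Sections 3 and 4 contain the positive results. They rest on the central idea of Simons's paper [17]. There, Fenchel duality converts an inequality on $E^*\times E^{**}$ into approximately aligned points that lie approximately in $A$, and completeness then moves these points into $A$. We show that this method survives an error in the inequality, provided that the error is quadratic in the distance to $E$. We call the resulting class of sets *type (QNI)*, and Theorem 3.4 states that type (QNI) implies type (ANA). In Theorem 4.2, we prove that every maximally monotone linear subspace is of type (QNI) when $E$ is quasi-reflexive.

Sections 5–7 contain the counterexamples, and do not depend on Sections 3 and 4. Section 5 supplies the triangular systems from which they are built. Theorem 6.3 gives, over every nonreflexive space, an everywhere defined example with bounded range and $\nu(A)=0$. Theorem 7.1 gives a linear example with $\nu(A)=0$ over every space that is not quasi-reflexive. Example 7.2 is an explicit, densely defined, skew linear operator on $c_0$ with the same property.

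In Section 8, we review the earlier work on type (ANA) and deduce the two characterizations, Theorems 8.1 and 8.2. We also compare our examples with the recent counterexamples to Rockafellar's sum conjecture.

## 2. The alignment constant

**Definition 2.1.** Throughout, $E$ is a nonzero real Banach space, and $\widehat x$ is the canonical image of $x\in E$ in $E^{**}$. Following [17], we put $B:=E\times E^*$,
$$\lfloor(x,x^*),(y,y^*)\rfloor:=\langle x,y^*\rangle+\langle y,x^*\rangle\quad\text{and}\quad q(x,x^*):=\langle x,x^*\rangle .$$
A point $b$ is *monotonically related* to $A\subset B$ if $q(a-b)\ge0$ for all $a\in A$. The set $A$ is *monotone* if each of its points is monotonically related to it. The *domain* and *range* of $A$ are its projections on $E$ and $E^*$.

We identify $B^*$ with $E^*\times E^{**}$ through $\langle(x,x^*),(y^*,y^{**})\rangle:=\langle x,y^*\rangle+\langle x^*,y^{**}\rangle$. We write $\iota(x,x^*):=(x^*,\widehat x)$ and $\tilde q(y^*,y^{**}):=\langle y^*,y^{**}\rangle$. Then
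$$\tilde q(\iota c+d)=q(c)+\langle c,d\rangle+\tilde q(d)\qquad(c\in B,\ d\in B^*).\tag{1}$$
For $\lambda>0$, we use the mutually dual norms given by
$$\|(x,x^*)\|_\lambda^2:=\lambda\|x\|^2+\|x^*\|^2/\lambda\quad\text{and}\quad\|(y^*,y^{**})\|_\lambda^2:=\|y^*\|^2/\lambda+\lambda\|y^{**}\|^2 .$$
If $b=(x,x^*)\in B$, $c\in B$ and $d\in B^*$ then
$$|\lfloor b,c\rfloor|\le\|b\|_\lambda\|c\|_\lambda,\qquad |q(b)|\le\|x\|\|x^*\|\le\tfrac12\|b\|_\lambda^2,\qquad|\tilde q(d)|\le\tfrac12\|d\|_\lambda^2.\tag{2}$$
Norms and distances in $B$ and $B^*$ without a subscript refer to $\lambda=1$. The map $\iota$ is an isometry.

**Definition 2.2.** If $A\subset B$ is maximally monotone, $b\in B$ and $d\in B^*$, let
$$\Phi_A(b):=\sup_{a\in A}\big[\lfloor a,b\rfloor-q(a)\big],\qquad\Theta_A(d):=\sup_{a\in A}\big[\langle a,d\rangle-q(a)\big],\qquad\Gamma_A:=\Phi_A-q .$$
Thus $\Phi_A$ is the Fitzpatrick function of $A$, and
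$$\Gamma_A(b)=-\inf q(A-b),\qquad\tilde q(d)-\Theta_A(d)=\inf\tilde q(\iota A-d).\tag{3}$$

The next two lemmas are quoted from the literature. A star on a function denotes its Fenchel conjugate.

**Lemma 2.3.** *Let $A\subset B$ be maximally monotone. Then:*

(a) *$\Phi_A$ is proper, convex and lower semicontinuous, $\Gamma_A\ge0$, and $A=\{b\in B:\Gamma_A(b)=0\}$.*

(b) *$\Theta_A\circ\iota=\Phi_A$ and $\Phi_A^*\ge\Theta_A$.*

(c) *For all $b,c\in B$, $\ -q(b-c)\le\big[\sqrt{\Gamma_A(b)}+\sqrt{\Gamma_A(c)}\,\big]^2$.*

**Proof.** See [17, (5), (12), Lemma 3.2(c) and Lemma 2.6]. ∎

**Lemma 2.4.** *Let $F$ be a proper convex function on $B$, let $G$ be a real-valued continuous convex function on $B$, and suppose that $F+G\ge0$. Then there exists $d\in B^*$ such that $F^*(d)+G^*(-d)\le0$.*

**Proof.** This follows from Rockafellar's version of the Fenchel duality theorem [12]. ∎

**Definition 2.5.** Let $A\subset B$ be maximally monotone. For $b\in B\setminus A$, we put
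$$\nu_A(b):=\sup\left\{\frac{-\langle x,x^*\rangle}{\|x\|\|x^*\|}:\ (x,x^*)\in A-b,\ \langle x,x^*\rangle<0\right\}.$$
By maximality, $0<\nu_A(b)\le1$. The *alignment constant* of $A$ is $\nu(A):=\inf_{b\notin A}\nu_A(b)$. So $A$ is of type (ANA) exactly when $\nu(A)=1$.

An equivalent renorming of $E$ changes $\nu_A$ by at most a constant factor. Hence a set with $\nu(A)=0$ fails to be of type (ANA) for *every* equivalent norm.

## 3. Sets of type (QNI)

**Definition 3.1.** We say that a maximally monotone set $A\subset B$ is *of type (QNI)* if there exists $\kappa\ge0$ such that, for all $(y^*,y^{**})\in B^*$,
$$\inf_{(a,a^*)\in A}\langle a^*-y^*,\widehat a-y^{**}\rangle\le\kappa\,\operatorname{dist}(y^{**},\widehat E)^2 .$$
By (3), this is the same as
$$\tilde q(d)-\Theta_A(d)\le\kappa\,\operatorname{dist}(d,\iota B)^2\qquad(d\in B^*).\tag{4}$$
The case $\kappa=0$ is the definition of type (NI), and "Q" stands for "quadratic".

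**Example 3.2.** Let $T\colon E\to E^*$ be monotone and Lipschitz with constant $L$. It is well known that the graph of $T$ is maximally monotone. We show that it is of type (QNI) with $\kappa=6L$.

Suppose that $\|\widehat x-y^{**}\|\le\delta$, and let $R:=\|y^*-Tx\|$. Choose a unit vector $h$ with $\langle h,y^*-Tx\rangle\ge R/2$, and put $a:=x+2\delta h$. Then
$$\begin{aligned}\langle Ta-y^*,\widehat a-y^{**}\rangle&=2\delta\langle h,Tx-y^*\rangle+\langle Tx-y^*,\widehat x-y^{**}\rangle+\langle Ta-Tx,\widehat a-y^{**}\rangle\\&\le-\delta R+\delta R+6L\delta^2 .\end{aligned}$$

The next lemma adapts the duality computation of [17, Lemma 6.10]. The error term in (4) involves only the $E^{**}$-coordinate, so it can be absorbed by taking $\lambda$ large.

**Lemma 3.3.** *Let $A$ be a maximally monotone set satisfying (4), let $0<\theta<1$ and $\lambda>2\kappa\theta/(1-\theta)$, and let $c\in B\setminus A$. Then there exists $b\in B$ such that*
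$$\Gamma_A(b)+q(b-c)+\tfrac\theta2\|b-c\|_\lambda^2<0 .$$

**Proof.** Define
$$F(w):=\Gamma_A(c+w)+q(w)=\Phi_A(c+w)-\lfloor w,c\rfloor-q(c).$$
Then $F$ is proper and convex. From (1) and Lemma 2.3(b), for all $d\in B^*$,
$$F^*(d)=\Phi_A^*(\iota c+d)-\langle c,d\rangle-q(c)\ge(\Theta_A-\tilde q)(\iota c+d)+\tilde q(d).\tag{5}$$
If $d=(y^*,y^{**})$ then $\operatorname{dist}(\iota c+d,\iota B)^2\le\|y^{**}\|^2\le\|d\|_\lambda^2/\lambda$. So (5), (4) and (2) give
$$F^*(d)\ge-\big(\tfrac\kappa\lambda+\tfrac12\big)\|d\|_\lambda^2 .$$

Suppose that the conclusion fails, so that $F+\frac\theta2\|\cdot\|_\lambda^2\ge0$. Lemma 2.4 provides $d$ such that $F^*(d)+\frac1{2\theta}\|d\|_\lambda^2\le0$. Since $\frac1{2\theta}>\frac\kappa\lambda+\frac12$, we must have $d=0$. Then (5) and Lemma 2.3(b) give $\Gamma_A(c)\le F^*(0)\le0$, which contradicts $c\notin A$. ∎

We now iterate Lemma 3.3 in the manner of [17, Theorem 5.6(a)]. Here the error at each step cannot be prescribed in advance, but it is a small multiple of the squared length of the step.

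**Theorem 3.4.** *Every maximally monotone set of type (QNI) is of type (ANA).*

**Proof.** Let $A$ satisfy (4), $c\in B\setminus A$ and $0<\gamma<1/6$. Choose $\theta\in\,]1-\gamma,1[$ so close to $1$ that
$$\sqrt{1-\theta}\le\gamma\big(\sqrt\theta-\sqrt{1-\theta}\big),$$
and fix $\lambda$ as in Lemma 3.3.

Put $b_0:=c$. If $b_n\in A$, let $b_{n+1}:=b_n$. Otherwise, obtain $b_{n+1}$ by applying Lemma 3.3 to $b_n$. Writing $s_n:=\|b_{n+1}-b_n\|_\lambda$, we have $s_0>0$ and
$$\Gamma_A(b_{n+1})+q(b_{n+1}-b_n)+\tfrac\theta2s_n^2\le0\qquad(n\ge0).$$
Since $\Gamma_A\ge0$, it follows from (2) that
$$\Gamma_A(b_{n+1})\le\tfrac{1-\theta}2s_n^2\quad\text{and}\quad\tfrac\theta2s_n^2\le-q(b_{n+1}-b_n).\tag{6}$$
For $n\ge1$, (6) and Lemma 2.3(c) give $\sqrt\theta\,s_n\le\sqrt{1-\theta}\,(s_{n-1}+s_n)$, and so $s_n\le\gamma s_{n-1}$. Therefore $b_n$ converges to a point $a$ with $\|a-b_1\|_\lambda\le2\gamma s_0$. By (6) and lower semicontinuity, $\Gamma_A(a)=0$, so $a\in A$.

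Write $a-c=(x,x^*)$. From (2) and (6),
$$\begin{aligned}\langle x,x^*\rangle&=q(b_1-c)+\lfloor b_1-c,a-b_1\rfloor+q(a-b_1)\\&\le-\tfrac12(\theta-4\gamma-4\gamma^2)s_0^2\le-\tfrac12(1-6\gamma)s_0^2,\end{aligned}$$
while $\|x\|\|x^*\|\le\frac12(1+2\gamma)^2s_0^2$. Thus $\nu_A(c)\ge(1-6\gamma)/(1+2\gamma)^2$, and we let $\gamma\to0$. ∎

## 4. Linear sets over quasi-reflexive spaces

The space $E$ is *quasi-reflexive* [6] if $\dim E^{**}/\widehat E<\infty$. Equivalently, $\iota B$ has finite codimension in $B^*$.

We first prove a distance estimate of the form obtained in [17, (35)], under different hypotheses. The last step of the proof is the standard compactness argument known as Peetre's lemma.

**Lemma 4.1.** *Let $E$ be quasi-reflexive and let $A$ be a maximally monotone linear subspace of $B$. Then there exists $C>0$ such that $\operatorname{dist}(b,A)\le C\sqrt{\Gamma_A(b)}$ for all $b\in B$.*

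**Proof.** The subspace $A$ is closed. By (3), $\Gamma_A(b+a)=\Gamma_A(b)$ and $\Gamma_A(tb)=t^2\Gamma_A(b)$ for $a\in A$ and $t\ne0$.

Let $A^\perp\subset B^*$ be the annihilator of $A$, and let $Z:=\{c\in B:\iota c\in A^\perp\}$. If $c\in Z$ and $t\in\mathbb R$ then $\Phi_A(b+tc)=\Phi_A(b)$, and so
$$0\le\Gamma_A(b+tc)\le\Gamma_A(b)-t\lfloor b,c\rfloor+\tfrac12t^2\|c\|^2 .$$
Consequently, the seminorm $\sigma(b):=\sup\{|\lfloor b,c\rfloor|:c\in Z,\ \|c\|\le1\}$ satisfies
$$\sigma(b)\le\sqrt{2\Gamma_A(b)}.\tag{7}$$

The subspace $\iota Z=A^\perp\cap\iota B$ is closed and has finite codimension in $A^\perp$. Let $d_1,\dots,d_k$ be a basis of a complement. There exists $K$ such that every element of the unit ball of $A^\perp$ has the form $\iota c+\sum_it_id_i$, where $c\in Z$, $\|c\|\le K$ and $|t_i|\le K$. By the Hahn–Banach theorem,
$$\operatorname{dist}(b,A)\le K\Big(\sigma(b)+\sum_i|\langle b,d_i\rangle|\Big).\tag{8}$$

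If the lemma is false, there exist $b_n$ with $\operatorname{dist}(b_n,A)=1$ and $\Gamma_A(b_n)\to0$. Since $|\langle b_n,d_i\rangle|\le\|d_i\|$, we may suppose that $\langle b_n,d_i\rangle$ converges for each $i$. By (7), $\sigma(b_n)\to0$. Applying (8) to $b_n-b_m$, we see that $(b_n)$ is Cauchy in $B/A$. After adding elements of $A$, we may therefore suppose that $b_n\to b$ in $B$. Then $\operatorname{dist}(b,A)=1$, whereas lower semicontinuity gives $\Gamma_A(b)=0$. This contradicts Lemma 2.3(a). ∎

**Theorem 4.2.** *If $E$ is quasi-reflexive then every maximally monotone linear subspace $A$ of $B$ is of type (QNI).*

**Proof.** The function $\Theta_A$ is convex and nonnegative, $\Theta_A(0)=0$, and $\Theta_A(td)=t^2\Theta_A(d)$ for $t\ne0$. So $D:=\{d:\Theta_A(d)<\infty\}$ is a linear subspace, and $\sqrt{\Theta_A}$ is a seminorm on $D$.

Let $U$ be an algebraic complement of $D\cap\iota B$ in $D$. Then $U$ is finite-dimensional, and $\operatorname{dist}(\cdot,\iota B)$ is a norm on $U$. Hence there exists $L$ such that
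$$\max\big(\|u\|,\sqrt{\Theta_A(u)}\,\big)\le L\operatorname{dist}(u,\iota B)\qquad(u\in U).$$

We need only verify (4) for $d\in D$. Write $d=\iota b+u$ with $u\in U$, and put
$$\delta:=\operatorname{dist}(d,\iota B)=\operatorname{dist}(u,\iota B),\qquad s:=\sqrt{\Gamma_A(b)}<\infty .$$
By (3), adding an element of $A$ to $b$ changes neither $s$ nor either side of (4). So, using Lemma 4.1, we may suppose that $\|b\|\le2Cs$. Then $\Phi_A(b)=s^2+q(b)\le(1+2C^2)s^2$.

The triangle inequality for $\sqrt{\Theta_A}$ gives $\Theta_A(d)\ge\Phi_A(b)-2\sqrt{\Phi_A(b)\Theta_A(u)}$. Put $M:=C+\sqrt{1+2C^2}$. From (1) and (2),
$$\begin{aligned}\tilde q(d)-\Theta_A(d)&\le-s^2+\|b\|\|u\|+\tfrac12\|u\|^2+2\sqrt{\Phi_A(b)\Theta_A(u)}\\&\le-s^2+2MLs\delta+\tfrac12L^2\delta^2\le\big(M^2+\tfrac12\big)L^2\delta^2 .\end{aligned}$$
This is (4). ∎

**Remark 4.3.** We cannot replace (QNI) by (NI) in Theorem 4.2. Bauschke, Borwein, Wang and Yao [1] constructed maximally monotone linear operators on James's quasi-reflexive space that are not of type (D), and so are not of type (NI).

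## 5. Triangular systems

Case (a) of the next lemma is due to James [10], and systems of the kind in case (b) go back to Davis and Johnson [7]. We prove the version that we need.

**Lemma 5.1.** *Let $\mathbb N=\{1,2,\dots\}$ be partitioned into classes. Suppose that either* (a) *there is only one class and $E$ is not reflexive, or* (b) *$E$ is not quasi-reflexive. Then there exist $v_n\in E$ and $f_n\in E^*$ such that $\|v_n\|\le1$, $(f_n)$ is bounded on each class, and*
$$\langle v_m,f_n\rangle=\begin{cases}1&\text{if $m\ge n$ and $m,n$ lie in the same class,}\\0&\text{otherwise.}\end{cases}$$

**Proof.** We use Helly's lemma: if $X$ is a Banach space and $x^{**}\in X^{**}$ then, on any given finite subset of $X^*$, $x^{**}$ agrees with some $x\in X$ such that $\|x\|\le2\|x^{**}\|$.

We proceed by induction on $n$, choosing along the way $u_N\in E^{**}$ and $\varphi_N\in E^{***}$ for each class $N$. Let $N$ be the class of $n$.

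If $n=\min N$, let $V$ be the closed subspace spanned by $\widehat E$ and the previously chosen $u_M$. Choose $u_N\notin V$ of norm $\frac12$, annihilated by $f_1,\dots,f_{n-1}$ and by the previously chosen $\varphi_M$. In case (a), this is possible because $n=1$ and $V\ne E^{**}$. In case (b), it is possible because $V$ has infinite codimension. Then choose $\varphi_N$ vanishing on $V$, with $\langle u_N,\varphi_N\rangle=1$. The $u_M$ and $\varphi_M$ chosen so far are biorthogonal.

Now, whether or not $n=\min N$, choose $f_n$ with $\|f_n\|\le2\|\varphi_N\|$ that agrees with $\varphi_N$ on $\widehat v_1,\dots,\widehat v_{n-1}$ and on all the $u_M$ chosen so far. Then choose $v_n$ with $\|v_n\|\le1$ that agrees with $u_N$ on $f_1,\dots,f_n$.

If $m<n$ then $\langle v_m,f_n\rangle=0$. If $m\ge n$, $m\in M$ and $n\in N$ then $\langle v_m,f_n\rangle=\langle f_n,u_M\rangle$. This equals $\langle u_M,\varphi_N\rangle$ if $u_M$ was chosen before $f_n$. If not, it equals $0$, and $M\ne N$. ∎

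**Definition 5.2.** Let $(v_n)$ be as above and let $I\subset\mathbb N$ be infinite. Let $(h_n)_{n\in I}$ be a bounded sequence in $E^*$ such that $\langle v_m,h_n\rangle=0$ whenever $m<n$. We fix a weak$^*$ cluster point $h$ of this sequence, and call $h_n^\circ:=h_n-h$ the *centered* sequence.

Since $h$ vanishes at every $v_m$, we have $\langle v_m,h_n^\circ\rangle=\langle v_m,h_n\rangle$ for all $m$ and $n$. The centered sequence is bounded and has $0$ as a weak$^*$ cluster point.

## 6. Bounded counterexamples

**Lemma 6.1.** *Let $W$ be a closed ball of $E^*$ with center $0$, and let $G\subset E\times W$ be monotone. Then $G$ lies in a maximally monotone set with domain $E$ and range contained in $W$.*

**Proof.** By Zorn's lemma, there is a set $A$ that is maximal among the monotone subsets of $E\times W$ containing $G$. The Debrunner–Flor theorem ([8], [11, Lemma 1.7]) states that, for each $x\in E$, some point of $\{x\}\times W$ is monotonically related to $A$. So $A$ has domain $E$.

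If $(x,x^*)$ is monotonically related to $A$ and $h\in E$, choose $a^*$ with $(x+h,a^*)\in A$. Then $\langle h,x^*\rangle\le\langle h,a^*\rangle$. It follows that $x^*\in W$, and hence that $(x,x^*)\in A$. ∎

In the next lemma, the strict separation in (a) is what will allow us to rescale $H$ continuously in Theorem 6.3.

**Lemma 6.2.** *Let $Y$ be a nonreflexive Banach space. There is a nonempty bounded set $H\subset Y\times Y^*$ such that:*

(a) *$q(g-g')\ge1$ for all distinct $g,g'\in H$.*

(b) *If $(y,y^*)$ is monotonically related to $H$ then $\|y^*\|\ge1/17$.*

**Proof.** Apply Lemma 5.1(a) to $Y$, center the sequence $h_n:=-f_{2n}-2f_{2n+1}$, and put $g_n:=(v_{2n},h_n^\circ)$. Then $\langle v_{2m},h_n^\circ\rangle$ equals $0$, $-1$ or $-3$ according as $m<n$, $m=n$ or $m>n$. Thus $q(g_m-g_n)=1$ for $m\ne n$. Fix $K\ge1$ such that $\|h_n^\circ\|\le K$ for all $n$.

Among the pairs $(w,w^*)$ with $\|w\|=\|w^*\|=\langle w,w^*\rangle=1$, choose a family $P$ that is maximal subject to $q(p-p')\ge\frac12$ for distinct $p,p'\in P$. For each such pair $(w_0,w_0^*)$, maximality provides $(w,w^*)\in P$ with $\langle w_0,w^*\rangle+\langle w,w_0^*\rangle>\frac32$. Consequently,
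$$\text{for each }y\in Y,\text{ there exists }(w,w^*)\in P\text{ with }\langle y,w^*\rangle\ge\tfrac12\|y\|.\tag{9}$$

Let
$$H:=\{g_n:n\ge1\}\cup\{(4w,2Kw^*):(w,w^*)\in P\}.$$
For distinct points of the second set, $q$ of the difference is at least $4K$. Also
$$\langle4w-v_{2n},2Kw^*-h_n^\circ\rangle\ge8K-4K-2K-1\ge1 .$$
This proves (a).

Let $(y,y^*)$ be monotonically related to $H$. Comparison with $g_n$ gives $(\|y\|+1)\|y^*\|\ge\langle y,h_n^\circ\rangle+1$. Since $0$ is a weak$^*$ cluster point of $(h_n^\circ)$, it follows that $(\|y\|+1)\|y^*\|\ge1$. This proves (b) when $\|y\|\le16$. If $\|y\|>16$, take $(w,w^*)$ from (9). Then
$$\tfrac54\|y\|\|y^*\|\ge\langle y-4w,y^*\rangle\ge2K\big(\tfrac12\|y\|-4\big)\ge\tfrac12\|y\|,$$
and so $\|y^*\|\ge\frac25$. ∎

**Theorem 6.3.** *If $E$ is not reflexive then there is a maximally monotone set $A\subset B$ with domain $E$, bounded range and $\nu(A)=0$.*

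**Proof.** The statement is invariant under isomorphisms. So we may suppose that $E=\mathbb R\times Y$, normed by $|t|+\|y\|$, where $Y$ is nonreflexive. Then $E^*=\mathbb R\times Y^*$ with the maximum norm.

Take $H$ from Lemma 6.2, and choose $C>0$ such that $|\langle y,y'^*\rangle|\le C$ for all $(y,y^*),(y',y'^*)\in H$. Put $\mu:=1/(4C^2+2C)$. For $t\ge0$ and $g=(y,y^*)\in H$, define
$$p(t,g):=\big((t,\mu s^2y),(s,y^*)\big),\qquad\text{where }s:=\min(t,1).$$
Let $G$ consist of $0$ and all the points $p(t,g)$.

We first show that $G$ is monotone. Since $\mu C\le1$, we have $q(p(t,g))\ge s^2(1-\mu C)\ge0$. Next, let $t\ge t'$, $g'=(y',y'^*)\in H$, $s':=\min(t',1)$ and $r:=s-s'$. Then
$$q\big(p(t,g)-p(t',g')\big)\ge r^2+\mu s'^2q(g-g')+\mu(2s'r+r^2)\langle y,y^*-y'^*\rangle .$$
If $g=g'$, the right-hand side equals $r^2$. Otherwise, by Lemma 6.2(a), it is at least
$$r^2+\mu s'^2-2C\mu(2s'r+r^2)=\mu(s'-2Cr)^2\ge0 .$$
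Thus $G$ is monotone. Its range is bounded, so Lemma 6.1 provides a maximally monotone set $A\supset G$ with domain $E$ and bounded range.

Let $\theta>0$ and $b:=\big((0,0),(\theta,0)\big)$. For $g\in H$ and small $t>0$,
$$q(p(t,g)-b)=t^2\big(1+\mu q(g)\big)-\theta t<0,$$
so $b\notin A$.

Now suppose that $a=\big((t,y),(t^*,y^*)\big)\in A$ and $q(a-b)<0$. Since $0\in A$,
$$q(a-b)=q(a)-\theta t\ge-\theta t .$$
In particular, $t>0$. Comparing $a$ with the points $p(t,g)$ for this same value of $t$, we find that $\big(y/(\mu s^2),y^*\big)$ is monotonically related to $H$. By Lemma 6.2(b), $\|y^*\|\ge1/17$. The two components of $a-b$ therefore have norms at least $t$ and $1/17$. Hence $\nu_A(b)\le17\theta$. Since $\theta$ is arbitrary, $\nu(A)=0$. ∎

## 7. Linear counterexamples

Theorems 3.4 and 4.2 show that a linear counterexample requires infinitely many independent directions in $E^{**}/\widehat E$. In the next proof, we use a separate direction for each scale.

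**Theorem 7.1.** *If $E$ is not quasi-reflexive then there is a maximally monotone linear subspace $A$ of $B$ with $\nu(A)=0$.*

**Proof.** Partition $\mathbb N$ into infinite classes $N_{k,j}$ $(k,j\ge1)$, and take $(v_n)$ and $(f_n)$ from Lemma 5.1(b).

For the moment, fix $k$ and write $N_j:=N_{k,j}$. For $n\ge0$ and $i\ge1$, let $f_i^n:=f_l$, where $l$ is the least element of $N_i$ that exceeds $n$. Thus $\langle v_m,f_i^n\rangle=1$ if $m\in N_i$ and $m>n$, and $\langle v_m,f_i^n\rangle=0$ otherwise. We choose $\varepsilon_j\in\,]0,1/j]$ inductively so that
$$\varepsilon_j\|z_{j+1}^*\|\le1/k,\qquad\text{where}\quad z_j^*:=-2\sum_{1\le i\le j-2}f_i^0/\varepsilon_i .\tag{10}$$
This is possible because $z_{j+1}^*$ depends only on $\varepsilon_1,\dots,\varepsilon_{j-1}$. Note that $z_1^*=0$.

For $n\in N_j$, let
$$h_n:=-\frac{f_n+f_j^n}{\varepsilon_j}-\frac{2f_{j-1}^n}{\varepsilon_{j-1}}-\frac{2f_{j+1}^n}{\varepsilon_{j+1}},$$
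where the middle term is omitted if $j=1$. We center $(h_n)_{n\in N_j}$ separately for each $j$, and put
$$g_n=(a_n,a_n^*):=(\varepsilon_jv_n,\ z_j^*+h_n^\circ)\qquad(n\in N_j).$$
For $m\in N_i$ and $n\in N_j$, we then have
$$\langle a_m,a_n^*\rangle=\begin{cases}-1&\text{if }m=n,\\-2&\text{if }m<n\text{ and }i\le j-2,\\-2&\text{if }m>n\text{ and }i\le j+1,\\0&\text{otherwise.}\end{cases}$$
Exactly one of the inequalities $i\le j-2$ and $j\le i+1$ holds. It follows that $\lfloor g_m,g_n\rfloor=-2$ in all cases. Write $G_k$ for the set of these points $g_n$.

Now let $k$ vary. The functionals used for one value of $k$ vanish on the vectors $v_m$ used for any other, so $\lfloor G_k,G_l\rfloor=\{0\}$ for $k\ne l$. Consequently, $\lfloor\cdot,\cdot\rfloor$ vanishes identically on the linear span of $\bigcup_k(G_k-G_k)$.

By Zorn's lemma, this span lies in a subspace $A$ that is maximal among the monotone linear subspaces of $B$. If $b$ is monotonically related to $A$ then $q(tb+a)=t^2q(b+a/t)\ge0$ for all $a\in A$ and $t\ne0$. So $A+\mathbb Rb$ is monotone, and $b\in A$. Thus $A$ is maximally monotone.

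Fix $k$ again, and choose $c_k\in G_k$. The monotone set $A+c_k$ contains $G_k$. So, if $(x,x^*)\in A+c_k$ and $n\in N_j$,
$$\langle x,x^*\rangle\ge1+\langle x,a_n^*\rangle+\langle a_n,x^*\rangle\ge1+\langle x,a_n^*\rangle-\varepsilon_j\|x^*\| .$$
Since $z_j^*$ is a weak$^*$ cluster point of $(a_n^*)_{n\in N_j}$, we obtain
$$\langle x,x^*\rangle\ge1-\|z_j^*\|\|x\|-\varepsilon_j\|x^*\|\qquad(j\ge1).\tag{11}$$
In particular, $0\notin A+c_k$, that is to say, $-c_k\notin A$.

Suppose that $\langle x,x^*\rangle<0$. Since $\varepsilon_j\to0$, (11) shows that $\|z_j^*\|\|x\|>1$ for some $j$. Since $z_1^*=0$, there is then a $j$ such that $\|z_j^*\|\|x\|\le1<\|z_{j+1}^*\|\|x\|$. From (11) and (10),
$$-\langle x,x^*\rangle\le\varepsilon_j\|x^*\|\le\varepsilon_j\|z_{j+1}^*\|\|x\|\|x^*\|\le\|x\|\|x^*\|/k .$$
Thus $\nu_A(-c_k)\le1/k$ for every $k$, and so $\nu(A)=0$. ∎

The subspace in Theorem 7.1 may be the graph of a multivalued operator, so we also give a single-valued example. Its triangular blocks are modeled on the operators of Gossez [9] and of Bueno and Svaiter [5]; see also [1].

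**Example 7.2.** *There is a densely defined skew linear operator from $c_0$ into $\ell_1$ whose graph $A$ is maximally monotone and satisfies $\nu(A)=0$.*

**Proof.** We index the coordinates of $x\in c_0$ and $y\in\ell_1$ by $(j,n)$, where $j\in\mathbb Z$ and $n\ge0$. Put $\alpha_j:=64^{-|j|}$, $\beta_j:=4^j$ and $\tau_{j,n}:=\sum_{m\ge n}y_{j,m}$. Let $M$ be the subspace of those $(x,y)$ such that, for all $j$,
$$x_{j,n}=-\alpha_j(\tau_{j,n}+\tau_{j,n+1})\quad(n\ge1),\qquad y_{j,0}=\alpha_j\beta_j(2\tau_{j,1}-\beta_jx_{j,0}).\tag{12}$$
Write $P_j(x,y):=\beta_jx_{j,0}-\tau_{j,1}$. Since $y_{j,n}=\tau_{j,n}-\tau_{j,n+1}$, a telescoping sum gives
$$q(c)=-\sum_j\alpha_jP_j(c)^2\qquad(c\in M).\tag{13}$$
Let $A:=\{c\in M:P_j(c)=0\text{ for all }j\}$. Then $q=0$ on $A$.

Working in block $j$, we drop the index $j$ and write $e_n$ for the unit vectors. The subspace $A$ contains
$$\big(-\alpha(e_{n-1}+e_n),\ e_n-e_{n-1}\big)\quad(n\ge2)\qquad\text{and}\qquad\big(e_0/\beta-\alpha e_1,\ \alpha\beta e_0+e_1\big).\tag{14}$$

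Let $c=(x,y)$ be monotonically related to $A$. Then $q(c)\ge0$ and $\lfloor c,A\rfloor=\{0\}$. Orthogonality to the first family in (14) says that $x_n+\alpha(\tau_n+\tau_{n+1})$ does not depend on $n\ge1$. This quantity tends to $0$, so it vanishes. Orthogonality to the last point in (14) now gives the remaining equation in (12). Thus $c\in M$, and (13) forces $c\in A$. So $A$ is maximally monotone.

No nonzero element of $\ell_1$ annihilates all the first components in (14), so the domain of $A$ is dense. If $(0,y)\in A$ then $y$ annihilates the domain, and hence $y=0$. So $A$ is the graph of a linear operator.

For $k\ge1$, define $b_k\in M$ by letting its $j$th block be
$$2^{k-j}(e_0,\,-\alpha\beta^2e_0)\ \text{ if }j\ge k,\qquad2^{k+j}(\alpha e_1,\,-2\alpha\beta e_0-e_1)\ \text{ if }j\le-k,$$
and $0$ if $|j|<k$. Every $c=(x,y)\in b_k-A$ has $P_j(c)=2^{k+j}$ for $|j|\ge k$, and $P_j(c)=0$ otherwise. In particular, $b_k\notin A$. From (13) and the definition of $P_j$,
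$$-q(c)\le3\cdot4^{-k}\qquad\text{and}\qquad2^k\le2^j\|x\|+2^{-j}\|y\|\quad(|j|\ge k).$$
The cases $j=\pm k$ also cover the intermediate values of $j$, and so $1\le2^j\|x\|+2^{-j}\|y\|$ for all $j\in\mathbb Z$. Hence $x\ne0$. Choosing $j$ with $\frac14<2^j\|x\|\le\frac12$, we obtain $\|x\|\|y\|\ge\frac18$. Therefore $\nu_A(b_k)\le24\cdot4^{-k}$. ∎

## 8. Classes of Banach spaces

Almost negative alignment was first established for subdifferentials, by Simons [13]. Bauschke and Simons [2] proved it for continuous monotone linear operators, and Simons [15] proved it for sets of type (ED). It was then obtained for sets of type (NI) by Zagrodny [20], and for strongly representable sets by Voisei and Zălinescu [18]. By [17, Theorems 9.5 and 9.7], these last three classes coincide. In view of Definition 3.1 and Example 3.2, Theorem 3.4 contains the (ANA) assertions of all these results.

We now combine the preceding sections. In the next theorem, the implication (a)$\Rightarrow$(b) was already known.

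**Theorem 8.1.** *For a nonzero real Banach space $E$, the following are equivalent:*

(a) *$E$ is reflexive.*

(b) *Every maximally monotone subset of $E\times E^*$ is of type (ANA).*

(c) *Every maximally monotone subset $A$ of $E\times E^*$ with domain $E$ and bounded range has $\nu(A)>0$.*

**Proof.** If $E$ is reflexive then $\iota$ is surjective, and so Lemma 2.3(a,b) gives (4) with $\kappa=0$. Thus (a)$\Rightarrow$(b) follows from Theorem 3.4. The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) follows from Theorem 6.3. ∎

**Theorem 8.2.** *For a nonzero real Banach space $E$, the following are equivalent:*

(a) *$E$ is quasi-reflexive.*

(b) *Every maximally monotone linear subspace of $E\times E^*$ is of type (QNI).*

(c) *Every maximally monotone linear subspace of $E\times E^*$ is of type (ANA).*

(d) *Every maximally monotone linear subspace $A$ of $E\times E^*$ has $\nu(A)>0$.*

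**Proof.** Theorem 4.2 gives (a)$\Rightarrow$(b), and Theorem 3.4 gives (b)$\Rightarrow$(c). The implication (c)$\Rightarrow$(d) is trivial, and (d)$\Rightarrow$(a) follows from Theorem 7.1. ∎

**Remark 8.3.** Yang [19] recently disproved Rockafellar's sum conjecture, and Boţ [4] exhibited a maximally monotone operator that is not of type (FPV). The failure of type (ANA) is a separate phenomenon. A maximally monotone set is of type (FPV) if it is linear [16, Theorem 46.1], or if its domain has nonempty interior (see [3]). So all the counterexamples in Sections 6 and 7 are of type (FPV).

**Problem 8.4.** Can the subspace in Theorem 7.1 always be chosen to be the graph of a densely defined operator, as it is in Example 7.2?

## References

[1] H. H. Bauschke, J. M. Borwein, X. Wang and L. Yao, *Construction of pathological maximally monotone operators on non-reflexive Banach spaces*, Set-Valued Var. Anal. **20** (2012), 387–415.

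[2] H. H. Bauschke and S. Simons, *Stronger maximal monotonicity properties of linear operators*, Bull. Austral. Math. Soc. **60** (1999), 163–174.

[3] J. M. Borwein and L. Yao, *Maximality of the sum of a maximally monotone linear relation and a maximally monotone operator*, arXiv:1212.4266.

[4] R. I. Boţ, *Failure of Rockafellar's sum conjecture via an explicit non-(FPV) operator*, arXiv:2609.13906.

[5] O. Bueno and B. F. Svaiter, *A non-type (D) operator in $c_0$*, Math. Program. **139** (2013), 81–88.

[6] P. Civin and B. Yood, *Quasi-reflexive spaces*, Proc. Amer. Math. Soc. **8** (1957), 906–911.

[7] W. J. Davis and W. B. Johnson, *Basic sequences and norming subspaces in non-quasi-reflexive Banach spaces*, Israel J. Math. **14** (1973), 353–367.

[8] H. Debrunner and P. Flor, *Ein Erweiterungssatz für monotone Mengen*, Arch. Math. **15** (1964), 445–447.

[9] J.-P. Gossez, *On the range of a coercive maximal monotone operator in a nonreflexive Banach space*, Proc. Amer. Math. Soc. **35** (1972), 88–92.

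[10] R. C. James, *Weak compactness and reflexivity*, Israel J. Math. **2** (1964), 101–119.

[11] R. R. Phelps, *Lectures on maximal monotone operators*, Extracta Math. **12** (1997), 193–230.

[12] R. T. Rockafellar, *Extension of Fenchel's duality theorem for convex functions*, Duke Math. J. **33** (1966), 81–89.

[13] S. Simons, *Subtangents with controlled slope*, Nonlinear Anal. **22** (1994), 1373–1389.

[14] S. Simons, *Minimax and monotonicity*, Lecture Notes in Mathematics **1693**, Springer, 1998.

[15] S. Simons, *Maximal monotone multifunctions of Brøndsted–Rockafellar type*, Set-Valued Anal. **7** (1999), 255–294.

[16] S. Simons, *From Hahn–Banach to monotonicity*, Lecture Notes in Mathematics **1693**, second edition, Springer, 2008.

[17] S. Simons, *Banach SSD spaces and classes of monotone sets*, arXiv:0908.0383.

[18] M. D. Voisei and C. Zălinescu, *Strongly-representable monotone operators*, J. Convex Anal. **16** (2009), 1011–1033.

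[19] W. Yang, *Nonmaximal sums of maximally monotone operators under Rockafellar's constraint qualification*, arXiv:2609.10487.

[20] D. Zagrodny, *The convexity of the closure of the domain and the range of a maximal monotone multifunction of type NI*, Set-Valued Anal. **16** (2008), 759–783.
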